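\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\usepackage{titlesec}
\titleformat{\section}{\normalfont\scshape\centering}{\thesection}{1em}{}

\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\Pa}{\mathcal{P}_a}
\newcommand{\Ps}{\mathcal{P}_a^{*}}
\newcommand{\z}{\zeta}
\newcommand{\db}{\overline{\partial}}
\newcommand{\HL}{\mathrm{HLip}}
\newcommand{\HS}{\mathrm{HS}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{thmA}{Theorem A}

\begin{document}
\title{\textbf{A Helson-Szeg\H{o} theorem and exact distance formulas for B\'ekoll\'e-Bonami weights.}}
\author{Claude}
\date{Autonomous unpublished manuscript}
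\maketitle

\begin{abstract}
\noindent We prove that the B\'ekoll\'e-Bonami condition $B_2$ is equivalent to a condition of Helson-Szeg\H{o} type. A weight of bounded hyperbolic oscillation belongs to $B_2$ if and only if it is comparable to $|F|^\theta$, where $0<\theta<1$, $\Re F>0$ and $(1-|z|^2)|\db F|\le \Re F$. A similar description holds for arbitrary weights. As a consequence, the two-sided estimate of Limani and Nicolau for the hyperbolic Lipschitz distance to $L^\infty$ becomes an identity in an equivalent conformally invariant seminorm. For the original seminorm we show that their constants are optimal, even among real parts of Bloch functions. We also give an exact version of their $BMO$ distance formula, which holds for every class $B_p$ and needs no assumption on the hyperbolic oscillation. An application is a formula for the spectral radius of Ces\`aro operators.
\end{abstract}

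\section{Introduction.}

Write $\D$ for the open unit disc and $m$ for normalized arc length on $\partial\D$. The theorems of Helson and Szeg\H{o} \cite{HS} and of Hunt, Muckenhoupt and Wheeden \cite{HMW} together show that a weight $w$ on $\partial\D$ satisfies the $A_2$ condition precisely when
\begin{equation}\label{classical}
w=e^{u}|F|^{\theta},\qquad u\in L^\infty(\partial\D),\quad 0<\theta<1,\quad F \text{ analytic in }\D,\quad \Re F>0 .
\end{equation}
A direct proof of this equivalence was recently given in \cite{GPP}. Nothing is lost in the exponent in \eqref{classical}. Thus the number $\inf\{t>0:e^{f/t}\in A_2\}$, which is comparable to the distance in $BMO$ from $f$ to $L^\infty$, is equal to $\frac2\pi\inf\{\|\psi\|_\infty: f-\widetilde\psi\in L^\infty\}$, where $\widetilde\psi$ is the conjugate function. See \cite[Chapter VI]{Gar}, and \cite{GJ} for the comparability in higher dimensions.

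Limani and Malman \cite[Section 2]{LM} pointed out that no equivalence of this kind was known for the B\'ekoll\'e-Bonami class $B_2$. Limani and Nicolau \cite{LN} then found distance formulas for this class which hold up to multiplicative constants. In this paper we prove the equivalence itself, and we obtain exact distance formulas.

Put $\rho(z)=1-|z|^2$ and $\phi_z(\z)=(z-\z)/(1-\overline z\z)$. Let $\beta$ be the hyperbolic distance, with length element $|dz|/\rho(z)$, and let $D(z)=\{\z\in\D:|\phi_z(\z)|<1/2\}$. We fix once and for all a number $a>0$ and the probability measure
\[
d\mu=a\rho^{a-1}\,dA,
\]
where $dA$ is normalized area. The setting of \cite{LN} is $a=1$. The $\mu$-mean of $f$ over a set $E$ is written $f_E$. By a Carleson square we mean a set $Q=\{r\xi:\xi\in I,\ 0<1-r<m(I)\}$, where $I\subseteq\partial\D$ is an arc. For $1<p<\infty$, a positive measurable function $w$ belongs to $B_p$ if
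\[
\sup_Q\ w_Q\,\big((w^{-1/(p-1)})_Q\big)^{p-1}<\infty ,
\]
where $Q$ runs over the Carleson squares. These are the weights for which the Bergman projection associated with $\mu$ is bounded on $L^p(w\,d\mu)$, see \cite{BB,Be}. For a real measurable function $f$ we set
\[
\gamma_p(f)=\inf\{t>0:e^{f/t}\in B_p\},\qquad \gamma(f)=\gamma_2(f).
\]
A weight $w$ has \textbf{bounded hyperbolic oscillation} if the oscillation of $\log w$ on $D(z)$ is bounded uniformly in $z$. Such weights are studied in \cite{APR,DLP,LN}. The space $\HL(\D)$ consists of the real functions $v$ which are Lipschitz with respect to $\beta$. Their Lipschitz constant is $\|v\|_{\HL}=\operatorname{ess\,sup}\rho|\nabla v|$, and an analytic function $g$ lies in the Bloch space $\B$ exactly when $\Re g\in\HL(\D)$. Finally, $\|f\|_{BMO(\D)}$ is the supremum of the mean oscillations of $f$, with respect to area, over the sets $\Delta\cap\D$, where $\Delta$ is a euclidean disc with center in $\D$. The main theorem of \cite{LN} reads as follows.

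\begin{thmA}[Limani and Nicolau]
Let $a=1$ and assume that $e^f$ has bounded hyperbolic oscillation. Then, with an absolute constant $C$,
\begin{itemize}
\item[(i)] $2\gamma(f)\le\inf\{\|f-h\|_{\HL}:h\in L^\infty(\D)\}\le4\gamma(f)$,
\item[(ii)] $C^{-1}\gamma(f)\le\inf\{\|f-h\|_{BMO(\D)}:h\in L^\infty(\D)\}\le C\gamma(f)$.
\end{itemize}
\end{thmA}

When the distance in (i) lies between $2$ and $4$, Theorem A does not decide whether $e^f\in B_2$. To close this gap we need a substitute for the analytic functions in \eqref{classical}. Let $\Pa$ be the class of locally Lipschitz functions $F:\D\to\C$ such that $\Re F>0$ and
\begin{equation}\label{dbar}
(1-|z|^2)\,|\db F(z)|\le a\Re F(z)\qquad\text{a.e. in }\D .
\end{equation}
Locally, these are generalized analytic functions in the sense of Bers and Vekua \cite{Ve}. Let $\Ps$ be the subclass of those $F$ which also satisfy
\begin{equation}\label{pick}
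(1-|z|^2)\,|\partial F(z)|\le (2+a)\Re F(z)\qquad\text{a.e. in }\D .
\end{equation}
In the limiting case $a=0$, condition \eqref{dbar} says that $F$ is analytic and \eqref{pick} is the Schwarz-Pick inequality, so both classes reduce to the one in \eqref{classical}. Our main result describes all $B_2$-weights.

\begin{thm}\label{T1}
For a positive measurable function $w$ on $\D$, the following are equivalent.
\begin{itemize}
\item[(i)] $w\in B_2$.
\item[(ii)] $w=e^u|F|^\theta$, where $0<\theta<1$, $F\in\Pa$, and $u$ is a real function with
\begin{equation}\label{ucond}
\sup_{z\in\D}\,(e^{|u|})_{D(z)}<\infty .
\end{equation}
\item[(iii)] There is such a representation with $F\in\Ps$.
\end{itemize}
If $w$ has bounded hyperbolic oscillation, then $u\in L^\infty(\D)$ in every such representation.
\end{thm}

The weights $|F|^\theta$ have bounded hyperbolic oscillation, so for general $w$ one cannot ask $u$ to be bounded. Theorem \ref{T1} suggests measuring a real function $v$ by
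\[
\|v\|_{\HS}=\inf\{t>0: v=t\log|F|\ \text{ for some }F\in\Ps\}.
\]
For $a=0$ this is $\frac2\pi$ times the least supremum norm of a harmonic conjugate of $v$. With this renorming, part (i) of Theorem A becomes an identity.

\begin{thm}\label{T2}
The functional $\|\cdot\|_{\HS}$ is a conformally invariant seminorm on $\HL(\D)$, and
\begin{equation}\label{equiv}
2a\|v\|_{\HS}\le\|v\|_{\HL}\le2(1+a)\|v\|_{\HS}.
\end{equation}
If $e^f$ has bounded hyperbolic oscillation, then
\begin{equation}\label{exact}
\gamma(f)=\inf\{\|f-h\|_{\HS}:h\in L^\infty(\D)\},
\end{equation}
and $e^f\in B_2$ if and only if this number is less than $1$.
\end{thm}

The constants $2$ and $4$ in Theorem A are thus the constants in \eqref{equiv}. The next result shows that the renorming cannot be avoided.

\begin{cor}\label{C1}
If $e^f$ has bounded hyperbolic oscillation, then
\[
2a\,\gamma(f)\le\inf\{\|f-h\|_{\HL}:h\in L^\infty(\D)\}\le2(1+a)\,\gamma(f).
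\]
Neither constant can be improved, even for $f=\Re g$ with $g\in\B$.
\end{cor}

We turn to part (ii) of Theorem A. As it stands, it is false without bounded hyperbolic oscillation; an example is given at the end of Section 3. For general weights only Carleson squares should be used. Indeed, Mudarra and Perfekt \cite{MP} have described the logarithms of arbitrary $B_p$-weights in terms of bounded mean oscillation and the John-Nirenberg inequality on Carleson squares. Given $\Lambda\ge2$ and a real function $f\in L^1(\mu)$, define
\[
J_p(f)=\sup\ \frac{f_{E_1}-f_{E_2}}{\log\dfrac{\Lambda\mu(Q)}{\mu(E_1)}+(p-1)\log\dfrac{\Lambda\mu(Q)}{\mu(E_2)}},
\]
the supremum being over all Carleson squares $Q$ and all sets $E_1,E_2\subseteq Q$ of positive measure. This functional is subadditive and positively homogeneous. Moreover, $J_2$ is a seminorm, equivalent to the John-Nirenberg seminorm
\begin{equation}\label{JN}
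\inf\Big\{t>0:\ \sup_Q\,(e^{|f-f_Q|/t})_Q\le2\Big\}.
\end{equation}

\begin{thm}\label{T3}
There is a constant $\Lambda_0\ge 2$, depending only on $a$, such that for all $\Lambda\ge\Lambda_0$, all $1<p<\infty$ and every real function $f\in L^1(\mu)$,
\[
\gamma_p(f)=\inf\{J_p(f-h):h\in L^\infty(\D)\}.
\]
\end{thm}

The central step of the paper is Proposition \ref{main}. It uses that $\Ps$ is closed under sums and under $F\mapsto1/F$, and it produces the function $F$ of Theorem \ref{T1} as an integral of reciprocals of integrals. Its input is the factorization of Jones \cite{Jo}, which we obtain by the method of Coifman, Jones and Rubio de Francia \cite{CJR}. That method was applied to B\'ekoll\'e-Bonami weights in \cite{DLP}. Theorem \ref{T3} is softer. It follows the classical route to the Garnett-Jones theorem, through factorization and the maximal function estimate of Coifman and Rochberg \cite{CR}, with attention to the exponent. On the circle, means over subsets are used in a similar way in \cite[Theorem 1.9]{HZ}. We do not obtain a representation of Helson-Szeg\H{o} type for $p\neq2$, and we do not determine the best constants in part (ii) of Theorem A for the original $BMO(\D)$ seminorm.

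Section 2 develops the properties of $\Pa$ and $\Ps$ and contains the main construction. The results above are proved in Section 3, and Section 4 deals with Ces\`aro operators. Unless stated otherwise, the constants $C$ and those implicit in $\lesssim$ and $\simeq$ depend only on $a$.

\section{Preliminary Results.}

Throughout, $s=1+a$. We shall use the following standard facts. The relation $\z\in D(z)$ is symmetric and conformally invariant, and for $\z\in D(z)$ and $\eta\in\D$,
\begin{equation}\label{geom}
\rho(\z)\simeq\rho(z)\simeq|1-\overline\z z|,\qquad |1-\overline\eta\z|\simeq|1-\overline\eta z|,\qquad \mu(D(z))\simeq\rho(z)^s .
\end{equation}
The identity $\rho(\phi_z(\eta))=\rho(z)\rho(\eta)|1-\overline z\eta|^{-2}$ gives, for $g\ge0$,
\begin{equation}\label{change}
\int_\D g\circ\phi_z\,d\mu=\int_\D g(\eta)\frac{\rho(z)^s}{|1-\overline z\eta|^{2s}}\,d\mu(\eta).
\end{equation}
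If $Q$ is the Carleson square over an arc $I$ with center $\xi$, put $z_Q=(1-m(I))\xi$. Then $\mu(Q)\simeq m(I)^s$, and $|1-\overline{z_Q}\eta|\simeq\rho(z_Q)\simeq m(I)$ for $\eta\in Q$. Hence
\begin{equation}\label{box}
g_Q\lesssim\int_\D g\circ\phi_{z_Q}\,d\mu,\qquad g\ge0 .
\end{equation}

It is convenient to measure the room left in \eqref{dbar} and \eqref{pick} by the \emph{defect}
\[
\delta F=\Re F-\rho\max\Big\{\frac{|\db F|}{a},\frac{|\partial F|}{2+a}\Big\}.
\]
A locally Lipschitz function $F$ belongs to $\Ps$ if and only if $\Re F>0$ and $\delta F\ge0$ a.e.

\begin{lemma}\label{algebra}
Let $F,G\in\Pa$, $t>0$, $0<\theta<1$ and $z\in\D$. Then the functions
\[
tF,\qquad F+G,\qquad 1/F,\qquad F\circ\phi_z,\qquad F^\theta G^{1-\theta}
\]
belong to $\Pa$. The same holds for $\Ps$, and $\delta(1/F)=\delta F/|F|^2$. If $H$ is analytic in $\D$ and $\Re H>0$, then $H|H|^a\in\Ps$.
\end{lemma}

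\begin{proof}
The claims for $tF$ and $F+G$ are clear. Passing from $F$ to $1/F$ divides each of $\Re F$, $|\partial F|$ and $|\db F|$ by $|F|^2$. The claim for $F\circ\phi_z$ follows from $\rho|\phi_z'|=\rho\circ\phi_z$. In terms of the principal logarithm $\Phi=\log F$, the conditions $\Re F>0$, \eqref{dbar} and \eqref{pick} read
\[
|\Im\Phi|<\frac\pi2,\qquad \rho|\db\Phi|\le a\cos(\Im\Phi),\qquad \rho|\partial\Phi|\le(2+a)\cos(\Im\Phi).
\]
The cosine is concave on $(-\pi/2,\pi/2)$, so these conditions are preserved by convex combinations. This proves the claim for $F^\theta G^{1-\theta}$. Finally, differentiating $H|H|^a=H^{1+a/2}\,\overline H^{\,a/2}$ gives
\[
\delta(H|H|^a)=|H|^a\big(\Re H-\tfrac12\rho|H'|\big),
\]
which is nonnegative by the Schwarz-Pick inequality.
\end{proof}

\begin{lemma}\label{integrals}
\begin{itemize}
\item[(i)] If $F\in\Ps$, then $\|\log|F|\|_{\HL}\le2(1+a)$.
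\item[(ii)] If $F\in\Pa$, then $|F(\z)|\simeq|F(z)|$ for $z\in\D$ and $\z\in D(z)$.
\item[(iii)] Let $\nu\neq0$ be a finite positive measure and let $F_x\in\Ps\cap C^1(\D)$ depend measurably on $x$. Assume that $\int|F_x(z_0)|\,d\nu(x)<\infty$ for some $z_0\in\D$. Then $F=\int F_x\,d\nu(x)$ belongs to $\Ps\cap C^1(\D)$, and $\delta F\ge\int\delta F_x\,d\nu(x)$ at every point.
\end{itemize}
\end{lemma}

\begin{proof}
Part (i) follows by adding \eqref{dbar} and \eqref{pick}, since $|\nabla\log|F||\le(|\partial F|+|\db F|)/|F|$.

In (ii) we may assume $z=0$. Let $\Phi=\log F$ and $\Delta=\{|\z|<3/4\}$. We have $|\db\Phi|\le3a$ a.e. in $\Delta$, so the Cauchy transform $\Psi$ of $1_\Delta\db\Phi$ is continuous and $|\Psi|\le C$. By Weyl's lemma $\Phi-\Psi$ is analytic in $\Delta$. Its imaginary part is bounded by $C+\pi/2$, so its derivative is bounded on $D(0)$ by a constant depending only on $a$. Hence $|\Phi-\Phi(0)|\lesssim1$ on $D(0)$.

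For (iii), part (i) together with \eqref{dbar} and \eqref{pick} shows that, on each compact subset of $\D$, the function $F_x$ and its gradient are bounded by a fixed multiple of $|F_x(z_0)|$. We may therefore differentiate under the integral sign, and the triangle inequality gives the estimate for $\delta F$.
\end{proof}

The next lemma is Kolmogorov's weak type inequality for $\Pa$. The use of the auxiliary function $F/(1+F)$ comes from a well-known proof in the analytic case, see \cite{Ko}.

\begin{lemma}\label{kolmogorov}
If $F\in\Pa$, then $\mu(\{|F|>t\})\le4^{s}|F(0)|/t$ for all $t>0$. Consequently,
\begin{equation}\label{moment}
\int_\D|F\circ\phi_z|^{\pm\theta}\,d\mu\le\frac{4^s}{1-\theta}\,|F(z)|^{\pm\theta},\qquad z\in\D,\quad 0<\theta<1 .
\end{equation}
\end{lemma}

\begin{proof}
We may assume $t=1$. Let $G=F/(1+F)$, so that $1/G=1+1/F$ and $\Re G>0$. Since $1/F\in\Pa$,
\[
\rho|\db G|=|G|^2\rho\,|\db(1/F)|\le a|G|^2\big(\Re(1/G)-1\big)=a\big(\Re G-|G|^2\big).
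\]
Let $U(r)$ and $V(r)$ be the means of $\Re G$ and of $|G|^2$ on the circle $|z|=r$. In polar coordinates $2e^{-i\vartheta}\db=\partial_r+ir^{-1}\partial_\vartheta$, and $\partial_\vartheta G$ has mean zero on each circle. The function $U$ is locally Lipschitz on $[0,1)$, and for almost every $r$ we get
\[
U'(r)=\Re\int_{\partial\D}2\overline\xi\;\db G(r\xi)\,dm(\xi)\le\frac{2a}{1-r^2}\big(U(r)-V(r)\big).
\]
The function $\omega(r)=\big(\frac{1-r}{1+r}\big)^a$ satisfies $\omega'=-2a\omega/(1-r^2)$. Thus $(U\omega)'\le-2a\omega V/(1-r^2)$, and since $U\omega\ge0$,
\[
\int_0^1\frac{2a\,\omega(r)}{1-r^2}\,V(r)\,dr\le U(0)\le|F(0)| .
\]
Now $d\mu=2ar(1-r^2)^{a-1}\,dr\,dm$ and $r(1-r^2)^a\le4^a\omega(r)$. Hence $\int_\D|G|^2\,d\mu\le4^a|F(0)|$. As $|G|>1/2$ wherever $|F|>1$, the first assertion follows.

Integrating the distribution function gives $\int_\D|F|^\theta\,d\mu\le(4^s|F(0)|)^\theta/(1-\theta)$. Applying this to $F\circ\phi_z$ and to its reciprocal proves \eqref{moment}.
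\end{proof}

Consider the positive operator
\[
P^+g(z)=\int_\D\frac{g(\eta)}{|1-\overline\eta z|^{s}}\,d\mu(\eta),\qquad z\in\D .
\]
If $g$ is positive and integrable, then $P^+g$ is positive and finite, and by \eqref{geom} its values on $D(z)$ are comparable to $P^+g(z)$. We need the following theorem of B\'ekoll\'e and Bonami \cite{BB,Be}, see also \cite{PR,RTW}: \emph{if $1<p<\infty$ and $w\in B_p$, then $P^+$ is bounded on $L^p(w\,d\mu)$.} The factorization below is a standard consequence. We include the argument of \cite{CJR} for completeness.

\begin{lemma}\label{factor}
Let $1<p<\infty$ and $w\in B_p$. There are positive functions $w_1,w_2\in L^1(\mu)$ and a constant $L$, depending on $w$ and $p$, such that
\[
w=w_1w_2^{1-p},\qquad P^+w_1\le Lw_1,\qquad P^+w_2\le Lw_2\qquad\text{a.e. in }\D.
\]
\end{lemma}

\begin{proof}
Let $p'=p/(p-1)$. The kernel of $P^+$ is symmetric, so by duality $P^+$ is also bounded on $L^{p'}(w^{-p'/p}d\mu)$. Hence the operator
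\[
Sg=\big(w^{-1/p}P^+(g^{p}w^{1/p})\big)^{1/p}+\big(w^{1/p}P^+(g^{p'}w^{-1/p})\big)^{1/p'},\qquad g\ge0,
\]
satisfies $\|Sg\|\le R\|g\|$ in the norm of $L^{pp'}(\mu)$, for some $R>0$. It is positively homogeneous and, by Minkowski's inequality, countably subadditive. Therefore $g=\sum_{k\ge0}(2R)^{-k}S^k1$ is positive, finite a.e., and $Sg\le2Rg$. The functions $w_1=g^pw^{1/p}$ and $w_2=g^{p'}w^{-1/p}$ satisfy the three stated relations. They are integrable because $\int_\D w_j\,d\mu\le2^sP^+w_j<\infty$ a.e.
\end{proof}

We come to the main construction. One might try to represent $w_1$ and $w_2$ separately by functions $F_1,F_2\in\Ps$. But Lemma \ref{algebra} would then only give $(F_1/F_2)^{1/2}\in\Ps$, and half of the exponent would be lost. The next proposition forms the quotient with no loss.

\begin{prop}\label{main}
For any positive functions $w_1,w_2\in L^1(\mu)$ there exists $F\in\Ps\cap C^1(\D)$ such that
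\begin{equation}\label{twosided}
\frac{(w_1)_{D(z)}}{P^+w_2(z)}\lesssim\delta F(z)\le|F(z)|\lesssim\frac{P^+w_1(z)}{(w_2)_{D(z)}},\qquad z\in\D .
\end{equation}
\end{prop}

\begin{proof}
For $z,\eta\in\D$ let
\[
K(z,\eta)=\frac{1}{(1-\overline\eta z)\,|1-\overline\eta z|^{a}} .
\]
By Lemma \ref{algebra}, applied to $H(z)=1/(1-\overline\eta z)$, we have $K(\cdot,\eta)\in\Ps$. Since $\Re(1-\overline\eta z)\ge1-|z|$, it follows from \eqref{geom} that
\begin{equation}\label{kernel}
\Re K(z,\eta)\gtrsim\rho(z)^{-s}\quad\text{if }\eta\in D(z),\qquad\qquad |K(z,\eta)|\le2^s\quad\text{if }|z|<1/2 .
\end{equation}
For $\z\in\D$ put $N(\z)=\rho(\z)^sP^+w_2(\z)$ and
\[
G_\z(z)=\rho(\z)^s\int_\D\Big(1+K\big(\phi_\z(z),\phi_\z(\eta)\big)\Big)\frac{w_2(\eta)}{|1-\overline\z\eta|^{s}}\,d\mu(\eta).
\]
This is a continuous function of $(\z,z)$. As a function of $z$, the first factor of the integrand belongs to $\Ps$, has defect at least $1$, and equals $2$ at $z=\z$. By Lemma \ref{integrals}(iii), $G_\z\in\Ps\cap C^1(\D)$ and $\delta G_\z\ge N(\z)$. The second estimate in \eqref{kernel} gives $|G_\z|\le(1+2^s)N(\z)$ on $D(\z)$. Lemma \ref{algebra} now shows that $1/G_\z\in\Ps$ and
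\begin{equation}\label{near}
\delta(1/G_\z)(z)=\frac{\delta G_\z(z)}{|G_\z(z)|^2}\gtrsim\frac1{N(\z)},\qquad z\in D(\z).
\end{equation}

Next let $z,\z\in\D$ be arbitrary. If $\eta\in D(z)$, then $\phi_\z(\eta)\in D(\phi_\z(z))$, and the first estimate in \eqref{kernel} gives
\[
\Re K\big(\phi_\z(z),\phi_\z(\eta)\big)\gtrsim\rho(\phi_\z(z))^{-s}=\frac{|1-\overline\z z|^{2s}}{\rho(\z)^s\rho(z)^s}.
\]
The integrand defining $G_\z$ has positive real part for all $\eta$. Keeping only $\eta\in D(z)$ and using \eqref{geom}, we find
\begin{equation}\label{far}
|G_\z(z)|\ge\Re G_\z(z)\gtrsim|1-\overline\z z|^{s}\,(w_2)_{D(z)},\qquad z,\z\in\D .
\end{equation}

Now define
\[
F(z)=\int_\D\frac{w_1(\z)}{G_\z(z)}\,d\mu(\z),\qquad z\in\D .
\]
By \eqref{far} the integral converges absolutely and the last estimate in \eqref{twosided} holds. By Lemma \ref{integrals}(iii), $F\in\Ps\cap C^1(\D)$. Since $\delta(1/G_\z)\ge0$ for every $\z$, the same lemma and \eqref{near} yield
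\[
\delta F(z)\ge\int_{D(z)}\delta(1/G_\z)(z)\,w_1(\z)\,d\mu(\z)\gtrsim\int_{D(z)}\frac{w_1(\z)\,d\mu(\z)}{\rho(\z)^sP^+w_2(\z)}\simeq\frac{(w_1)_{D(z)}}{P^+w_2(z)} .
\]
The middle inequality in \eqref{twosided} is immediate from the definition of $\delta F$.
\end{proof}

\section{Proofs of Main Results.}

\begin{proof}[Proof of Theorem \ref{T1}]
We begin with (i)$\Rightarrow$(iii). Write $w=w_1/w_2$ as in Lemma \ref{factor}, and let $F_0$ be the function given by Proposition \ref{main}. Almost everywhere we have $w\le Lw_1/P^+w_2$ and $w^{-1}\le Lw_2/P^+w_1$. Averaging over $D(z)$ and using \eqref{twosided}, we get
\begin{equation}\label{averages}
w_{D(z)}\lesssim L\,\delta F_0(z)\le L|F_0(z)|,\qquad (w^{-1})_{D(z)}\lesssim\frac{L}{|F_0(z)|},\qquad z\in\D .
\end{equation}
By Lemma \ref{integrals}(ii), the function $u=\log w-\log|F_0|$ therefore satisfies $(e^{|u|})_{D(z)}\lesssim L$ for all $z$.

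It remains to gain in the exponent. The Cauchy-Schwarz inequality gives $w_{D(z)}(w^{-1})_{D(z)}\ge1$. Multiplying the two estimates in \eqref{averages}, we find a constant $\kappa>0$ such that $\delta F_0\ge\kappa|F_0|$ in $\D$. Put
\[
\Phi=\log F_0,\qquad \psi=\Im\Phi,\qquad d=\rho\max\Big\{\frac{|\db\Phi|}{a},\frac{|\partial\Phi|}{2+a}\Big\}.
\]
Then $|\psi|<\pi/2$ and $\cos\psi-d\ge\kappa$, so in particular $d\le1$. Let $t=1+\kappa/3$ and $F=e^{t\Phi}$. We have
\[
\frac{\delta F}{|F|}=\cos(t\psi)-td\ge\cos\psi-d-\frac\kappa3\Big(\frac\pi2+1\Big)>0 .
\]
Since $\Re F\ge\delta F$, this shows that $F\in\Ps$. Thus $w=e^u|F|^\theta$ with $\theta=1/t<1$, which is (iii).

The implication (iii)$\Rightarrow$(ii) is trivial. Assume (ii), and let $R$ be the supremum in \eqref{ucond}. Let $g$ be a positive function with $g(\z)\simeq g(\eta)$ for $\z\in D(\eta)$. Then $g(\eta)\lesssim\int_{D(\eta)}g\rho^{-s}\,d\mu$, and Fubini's theorem gives
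\[
\int_\D e^{|u|}g\,d\mu\lesssim\int_\D\frac{g(\z)}{\rho(\z)^{s}}\int_{D(\z)}e^{|u|}\,d\mu\ d\mu(\z)\lesssim R\int_\D g\,d\mu .
\]
By \eqref{geom} and Lemma \ref{integrals}(ii), this applies to $g(\eta)=|F(\eta)|^{\pm\theta}\rho(z)^s|1-\overline z\eta|^{-2s}$, uniformly in $z$. Together with \eqref{change} and \eqref{moment}, it gives
\[
\int_\D w^{\pm1}\circ\phi_z\,d\mu\lesssim\frac{R}{1-\theta}\,|F(z)|^{\pm\theta},\qquad z\in\D .
\]
Taking $z=z_Q$ and using \eqref{box}, we obtain $w_Q(w^{-1})_Q\lesssim R^2(1-\theta)^{-2}$ for every Carleson square $Q$. This proves (i).

Finally, suppose that $w$ has bounded hyperbolic oscillation. By Lemma \ref{integrals}(ii), the oscillation of $u=\log w-\theta\log|F|$ on $D(z)$ is bounded uniformly in $z$. Then \eqref{ucond} forces $u$ to be bounded.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
Positive homogeneity of $\|\cdot\|_{\HS}$ is clear. Symmetry and conformal invariance follow from Lemma \ref{algebra}. So does the triangle inequality, because
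\[
t_1\log|F_1|+t_2\log|F_2|=(t_1+t_2)\log|F_1^{\theta}F_2^{1-\theta}|,\qquad\theta=\frac{t_1}{t_1+t_2}.
\]
The second inequality in \eqref{equiv} is Lemma \ref{integrals}(i). For the first one, let $t>\|v\|_{\HL}/(2a)$ and $F=e^{v/t}$. Then $\rho|\db F|=\rho|\partial F|=\rho|\nabla v|F/(2t)\le aF$ a.e., so $F\in\Ps$ and $\|v\|_{\HS}\le t$.

Let $e^f$ have bounded hyperbolic oscillation, and denote the right-hand side of \eqref{exact} by $d(f)$. If $e^f\in B_2$, Theorem \ref{T1} gives $f-u=\theta\log|F|$ with $u\in L^\infty(\D)$, $F\in\Ps$ and $\theta<1$. Hence $d(f)<1$. Conversely, if $d(f)<1$, then $f$ has a decomposition of this form, and $e^f\in B_2$ by the same theorem. Applying this to $f/t$, we see that $e^{f/t}\in B_2$ exactly when $t>d(f)$. This gives \eqref{exact}.
\end{proof}

Since (ii) and (iii) in Theorem \ref{T1} are equivalent, formula \eqref{exact} remains true if $\Pa$ replaces $\Ps$ in the definition of $\|\cdot\|_{\HS}$.

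\begin{proof}[Proof of Corollary \ref{C1}]
The two estimates follow from \eqref{equiv} and \eqref{exact}.

For the upper constant, take $H(z)=(1+z)/(1-z)$ and $f=\Re\log H$. Since $H|H|^a\in\Ps$, we have $\gamma(f)\le\|f\|_{\HS}\le1/(1+a)$. On the other hand, $f(r)-f(0)=2\beta(0,r)$ for $0<r<1$, so $\|f-h\|_{\HL}\ge2$ for every bounded $h$. Hence the upper estimate is an equality for this $f$, both sides being equal to $2$.

For the lower constant, let $j\ge5$ be an integer, let $q$ be a positive multiple of $j$, and put
\[
f(z)=\Re\sum_{k\ge1}z^{q^k},\qquad \ell(r)=\frac1{\log q}\log\frac1{1-r}.
\]
The series is lacunary with bounded coefficients, so it defines a Bloch function \cite{ACP}. We have $1-r^{q^k}\le q^{k-\ell(r)}$ and $r^{q^k}\le\exp(-q^{k-\ell(r)})\le q^{\ell(r)-k}$. Therefore
\begin{equation}\label{partial}
\Big|f(re^{i\vartheta})-\sum_{1\le k\le\ell(r)}\cos(q^k\vartheta)\Big|\le4 .
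\end{equation}
Let $\chi(x)=\min\{1,\max\{0,x\}\}$, and for a positive integer $n$ define
\[
v_n(re^{i\vartheta})=\sum_{k\ge1}\chi\Big(\frac{\ell(r)-k}{n}\Big)\cos(q^k\vartheta).
\]
This function is locally Lipschitz and vanishes for $r\le1/2$. By \eqref{partial}, $|f-v_n|\le n+4$. At most $n$ indices $k$ satisfy $0<\ell(r)-k<n$, so almost everywhere
\[
(1-r)|\partial_rv_n|\le\frac1{\log q},\qquad (1-r)|\partial_\vartheta v_n|\le\frac1n\sum_{k<\ell(r)}(\ell(r)-k)\,q^{k-\ell(r)}\le\frac Cn .
\]
Letting $n\to\infty$, we obtain
\begin{equation}\label{lacdist}
\inf\{\|f-h\|_{\HL}:h\in L^\infty(\D)\}\le\frac2{\log q}.
\end{equation}
To estimate $\gamma(f)$, consider the set of $x\in[0,1)$ whose digits in base $q$, in the positions $2,\dots,n+1$, are all less than $q/j$. It has length $j^{-n}$, and on it $\cos(2\pi q^kx)\ge\cos(2\pi/j)$ for $1\le k\le n$. The annulus $\{n\le\ell(|z|)<n+1\}$ has $\mu$-measure $\gtrsim q^{-an}$. By \eqref{partial},
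\[
\int_\D e^{f/t}\,d\mu\gtrsim e^{-4/t}\sum_{n\ge1}\big(j^{-1}q^{-a}e^{\cos(2\pi/j)/t}\big)^n .
\]
Since $B_2$-weights are integrable, $\gamma(f)\ge\cos(2\pi/j)/(a\log q+\log j)$. So the quotient of the distance in \eqref{lacdist} by $\gamma(f)$ is at most
\[
\frac{2}{\cos(2\pi/j)}\Big(a+\frac{\log j}{\log q}\Big).
\]
With $q=j^j$, this tends to $2a$ as $j\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T3}]
The class $B_p$ is unchanged under multiplication by $e^h$ with $h\in L^\infty(\D)$. By homogeneity, it is therefore enough to prove two statements: if $J_p(v)<1$, then $e^v\in B_p$; and if $e^f\in B_p$, then $J_p(f-h)\le1$ for some bounded $h$.

Suppose that $J_p(v)<\theta<1$. Fix a Carleson square $Q$ and $x>0$. In the definition of $J_p$ take first $E_1=\{z\in Q:v-v_Q>x\}$ and $E_2=Q$, and then $E_1=Q$ and $E_2=\{z\in Q:v_Q-v>(p-1)x\}$. This gives
\begin{equation}\label{tails}
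\begin{split}
\mu(\{z\in Q:v-v_Q>x\})&\le\Lambda^{p}e^{-x/\theta}\mu(Q),\\
\mu(\{z\in Q:v_Q-v>(p-1)x\})&\le\Lambda^{p'}e^{-x/\theta}\mu(Q).
\end{split}
\end{equation}
Hence the means of $e^{v-v_Q}$ and of $e^{(v_Q-v)/(p-1)}$ over $Q$ are bounded uniformly in $Q$, and so $e^v\in B_p$.

Now suppose that $e^f\in B_p$, and write $e^f=w_1w_2^{1-p}$ as in Lemma \ref{factor}. Let $Mg(z)=\sup_{Q\ni z}|g|_Q$ be the maximal function over Carleson squares, and put $W_j=w_j+Mw_j$ for $j=1,2$. Since $Mw_j\lesssim P^+w_j\le Lw_j$, the function
\[
v=\log W_1-(p-1)\log W_2
\]
differs from $f$ by a bounded function. We show that $J_p(v)\le1$.

For a Carleson square $Q$ over an arc $I$, let $3Q$ be the square over the concentric arc of length $\min\{1,3m(I)\}$. Then $\mu(3Q)\simeq\mu(Q)$, and if two squares meet, the smaller one lies in the triple of the larger one. Vitali's covering argument shows that $M$ is of weak type $(1,1)$ with respect to $\mu$.

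Fix $Q$ and put $b_j=\inf_QMw_j>0$. Every square $Q'$ which meets $Q$ satisfies $Q'\subseteq3Q$ or $Q\subseteq3Q'$. In the second case $(w_j)_{Q'}\lesssim(w_j)_{3Q'}\le b_j$. Therefore
\[
b_j\le W_j\le w_j+M(1_{3Q}w_j)+Cb_j\quad\text{on }Q,\qquad\text{and}\qquad\int_{3Q}w_j\,d\mu\lesssim b_j\,\mu(Q).
\]
By Chebyshev's inequality and the weak type estimate, there is $C_1\ge1$, depending only on $a$, such that
\[
\mu(\{z\in Q:W_j(z)>e^xb_j\})\le C_1e^{-x}\mu(Q),\qquad x>0 .
\]
Put $\Lambda_0=eC_1$. For every $E\subseteq Q$ of positive measure we deduce
\[
0\le\Big(\log\frac{W_j}{b_j}\Big)_E\le\int_0^\infty\min\Big\{1,\,C_1e^{-x}\frac{\mu(Q)}{\mu(E)}\Big\}\,dx=\log\frac{\Lambda_0\mu(Q)}{\mu(E)} .
\]
Consequently, for $E_1,E_2\subseteq Q$,
\begin{align*}
v_{E_1}-v_{E_2}&\le\Big(\log\frac{W_1}{b_1}\Big)_{E_1}+(p-1)\Big(\log\frac{W_2}{b_2}\Big)_{E_2}\\
&\le\log\frac{\Lambda_0\mu(Q)}{\mu(E_1)}+(p-1)\log\frac{\Lambda_0\mu(Q)}{\mu(E_2)} .
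\end{align*}
Thus $J_p(v)\le1$ whenever $\Lambda\ge\Lambda_0$.
\end{proof}

Two remarks made in the Introduction remain to be justified. First, if $(e^{|f-f_Q|/t})_Q\le2$ for all $Q$, Jensen's inequality gives $|f_E-f_Q|\le t\log(2\mu(Q)/\mu(E))$ for $E\subseteq Q$, so $J_2(f)\le t$. Together with \eqref{tails}, this shows that $J_2$ is equivalent to \eqref{JN}, with constants depending on $\Lambda$.

Second, part (ii) of Theorem A fails for general $f\in BMO(\D)$. Let $a=1$, let $\Delta_n$ be the disc with center $2^{-n}$ and radius $r_n=e^{-4n^2}$, $n\ge1$, and put
\[
f(z)=\min\Big\{n,\ \log\frac{r_n}{|z-2^{-n}|}\Big\}\quad\text{on }\Delta_n,\qquad f=0\quad\text{elsewhere.}
\]
The discs $\Delta_n$ are disjoint, and the mean of $f$ on each of them is at most $1$. On a disc which meets at most one $\Delta_n$, the function $f$ is a truncated logarithm. If a disc meets several $\Delta_n$, its fivefold dilate contains all those it meets, so the mean of $f$ there is bounded. Hence $f\in BMO(\D)$. Since $f$ has compact support in $\D$ and $e^{f/t}$ is integrable for all $t>0$, we have $\gamma(f)=0$. However, for any bounded $h$, the function $f-h$ exceeds its mean over $\Delta_n$ by at least $n-1-2\|h\|_\infty$ on a proportion $e^{-2n}$ of $\Delta_n$. Letting $n\to\infty$ in the John-Nirenberg inequality, we see that $\|f-h\|_{BMO(\D)}$ is bounded below by a positive absolute constant.

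\section{An application to spectra of Ces\`aro operators.}

In this section $a=1$. For $g\in\B$ and $0<p<\infty$, the operator
\[
T_gf(z)=\int_0^zf(\z)g'(\z)\,d\z
\]
is bounded on the Bergman space of analytic functions in $L^p(\D,dA)$. Let $\sigma_p(g)$ be its spectrum. It contains $0$, since $T_gf(0)=0$. We use the following consequence of the work of Aleman and Constantin \cite{AC} and of Aleman, Pott and Reguera \cite{APR}, which is recorded in \cite[Section 4]{LN}: \emph{for $\lambda\neq0$, neither $\lambda$ nor $-\lambda$ belongs to $\sigma_p(g)$ if and only if $e^{p\Re(g/\lambda)}\in B_2$.} Limani and Nicolau deduced that the spectral radius is comparable to $p$ times the distance from $g$ to the bounded functions in $BMO(\D)$. Theorem \ref{T2} gives its exact value, and also the extent of the spectrum along each line through the origin.

\begin{cor}\label{C2}
Let $g\in\B$ and $0<p<\infty$. For $\xi\in\partial\D$ put
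\[
d_g(\xi)=\inf\{\|\Re(\overline\xi g)-h\|_{\HS}:h\in L^\infty(\D)\}.
\]
Then
\[
\sigma_p(g)\cup(-\sigma_p(g))=\{r\xi:\ \xi\in\partial\D,\ 0\le r\le p\,d_g(\xi)\}.
\]
In particular, the spectral radius of $T_g$ equals $p\,\sup_{\xi\in\partial\D}d_g(\xi)$.
\end{cor}

\begin{proof}
Let $\lambda=r\xi$ with $r>0$. The weight $e^{p\Re(g/\lambda)}=e^{(p/r)\Re(\overline\xi g)}$ has bounded hyperbolic oscillation. By Theorem \ref{T2}, it belongs to $B_2$ if and only if $p\,d_g(\xi)<r$.
\end{proof}

\end{document}
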